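\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{hypH}{Hypothesis H}

\def\ord{\operatorname{ord}}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}

\begin{document}
\title{The Uniform Primality Conjecture contradicts Hypothesis H}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The uniform primality conjecture predicts an absolute bound for the number
of prime terms in an elliptic divisibility sequence on a minimal Weierstrass
equation over $\Q$. We prove that it is false if Schinzel's Hypothesis H is
true. It then fails for curves of prime conductor, among the quadratic twists
of every elliptic curve, and on the Weierstrass models of the twisted Fermat
cubic.
\end{abstract}

\maketitle

\section{Introduction}

The faster an integer sequence grows, the fewer primes one expects it to
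contain. The Mersenne numbers should grow just slowly enough to be prime
infinitely often, and their elliptic relatives should not. Let $E/\Q$ be an
elliptic curve given by a minimal Weierstrass equation, and let $P\in E(\Q)$
have infinite order. Writing
$$
x(nP)=\frac{A_n}{B_n^2}
$$
in lowest terms, with $B_n>0$, defines the {\it elliptic divisibility
sequence} $(B_n)$. Such sequences go back to Morgan Ward \cite{ward}, and the
search for primes in them to the Chudnovskys \cite{cc}. The {\it primality
conjecture} of Einsiedler, Everest and Ward \cite{eew} says that each sequence
has only finitely many prime terms. The {\it uniform primality conjecture}
\cite{eims,eps} says that their number is bounded independently of $E$ and~$P$.

The evidence for uniformity includes two theorems. Call $P$ {\it magnified} if
it is the image of a rational point under an isogeny of degree greater than
one. For such points finiteness was proved in \cite{ems}, and a uniform bound
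follows from Lang's height conjecture \cite[Theorem 1.4]{eims}. The second
theorem concerns the twisted Fermat cubic
\begin{equation}\label{defC}
C_m: U^3+V^3=m,
\end{equation}
with $m$ a cube-free integer. For $R\in C_m(\Q)$ of infinite order, let $W_n$ be
the common denominator of the coordinates of $nR$. Everest, Phuksuwan and
Stevens \cite[Theorem 1.1]{eps} bounded the number of prime terms $W_n$
uniformly, with no hypothesis.

In both cases the terms split into two factors for an algebraic reason. This
paper is about what happens when there is no such reason, and the answer goes
against the conjecture. Say that distinct polynomials $f_1,\dots,f_k\in\Z[s]$
form an {\it admissible system} if they are irreducible over $\Q$, their leading
coefficients are positive, and no prime divides $f_1(s)\cdots f_k(s)$ for every
integer~$s$. The following conjecture of Schinzel \cite{ss} is the qualitative
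form of the Bateman--Horn conjecture \cite{bh}.

\begin{hypH}
For every admissible system, there are infinitely many positive integers $s$
such that $f_1(s),\dots,f_k(s)$ are all prime.
\end{hypH}

\begin{theorem}\label{main}
Assume Hypothesis H. Let $N\ge 2$ and let $L$ be any non-empty set of primes not
exceeding $N$. There are infinitely many elliptic curves over $\Q$, of prime
conductor, having a point of infinite order for which
\begin{enumerate}
\item[(i)] $B_\ell$ is prime for every $\ell\in L$;
\item[(ii)] $B_1=1$, and $B_n$ is not a prime power for any other $n\le N$.
\end{enumerate}
In particular, the uniform primality conjecture is false.
\end{theorem}

Uniform statements are often more accessible in a family of twists, where
Lang's conjecture is a theorem \cite{sil81}. That restriction does not help here.

\begin{theorem}\label{twists}
Assume Hypothesis H. For every elliptic curve $E_0/\Q$ there is a set
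$\mathcal L$ of primes, of positive density, with the following property. Given
any finite non-empty $L\subset\mathcal L$, infinitely many quadratic twists of
$E_0$ have a point of infinite order for which $B_\ell$ is prime for every
$\ell\in L$.
\end{theorem}

The last result returns to \eqref{defC}. In it, $(B_n)$ denotes the sequence
attached to $R$ on a minimal Weierstrass model of $C_m$.

\begin{theorem}\label{fermat}
Assume Hypothesis H. Let $L$ be a finite non-empty set of primes congruent to
$2$ modulo $3$. There are infinitely many square-free $m$ for which $C_m$ has an
integral point $R$ of infinite order such that, for every $\ell\in L$, the term
$B_\ell$ is prime and $W_\ell$ is the product of two distinct primes.
\end{theorem}

Thus the uniform bound of \cite{eps} depends upon the model of the curve.
Moreover, \cite[Theorem 1.2]{eps} bounds uniformly the number of $W_n$ with at
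most two prime divisors when $R$ is in the image of a certain $3$-isogeny.
Under Hypothesis H, that assumption cannot be dropped.

The closest earlier work is over function fields. It was suggested in
\cite[Section 3]{eims} that sequences over $\Q(T)$ can have infinitely many
irreducible terms, and Ingram, Mah\'e, Silverman, Stange and Streng \cite{imsss}
proved results of that kind for constant curves over function fields. The idea
of applying Bateman--Horn to a term of a sequence appears in
\cite[Section 2.3]{eps}, for the single term $W_2$. What is added here is a way
to pass from any number of irreducible terms to simultaneously prime terms on a
minimal equation over $\Q$, together with families in which every local
obstruction to doing so vanishes.

Section \ref{scope} separates what is unconditional from what is not. The
principle common to the three proofs occupies section \ref{principle}, and the
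proofs themselves follow in turn.

\section{How much is lost?}\label{scope}

\subsection{Without Hypothesis H}
The three theorems are conditional, and we are unable to remove the hypothesis.
It is applied to polynomials of large degree, for which no case of it is known.
However it enters only at the last step, and the following is unconditional.

\begin{theorem}\label{uncond}
For every $N\ge2$ there is an admissible system $(f_\ell)$, indexed by the primes
$\ell\le N$, with this property: for every large integer $s$, some semistable
elliptic curve over $\Q$ has a point of infinite order with
$$
B_\ell=f_\ell(s)\quad\mbox{for all primes }\ell\le N.
$$
Further, there are $\delta=\delta(N)>0$ and infinitely many of these curves for
which every such $B_\ell$ exceeds $1$ and has no prime factor below
$|\Delta|^\delta$, where $\Delta$ is the minimal discriminant.
\end{theorem}

A proof of the uniform primality conjecture would therefore exhibit an
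admissible system which takes simultaneous prime values only finitely often.

\subsection{Other families}
The families used to prove our theorems are special, but the phenomenon is not.
The next statement, proved in the appendix, uses the terminology of
subsection~\ref{cancellation}.

\begin{theorem}\label{general}
Assume Hypothesis H. Let $(E,P)$ be a family with non-constant $j$-invariant, and
suppose that $P_{t_0}$ is integral on a minimal equation for $E_{t_0}$, for some
$t_0\in\Q$ with $\Delta(t_0)\ne0$. There is an $\ell_0$ such that, if $L$ is a
finite non-empty set of primes $\ell>\ell_0$ for which the polynomials
$\beta_\ell$ are irreducible, then infinitely many $t\in\Q$ make $B_\ell(t)$ prime
for every $\ell\in L$.
\end{theorem}

So, in such a family, the behaviour expected over $\Q(T)$ in \cite{eims} and the
behaviour conjectured over $\Q$ exclude one another under Hypothesis H.

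\subsection{What survives}
Nothing here decides the primality conjecture itself, and the uniform conjecture
for magnified points is untouched. Nor is there a conflict with the heuristic
behind these conjectures. It assigns to $B_n$ a probability of being prime whose
sum over $n$ converges. That bounds the {\it expected} number of prime terms, but
among infinitely many curves one should still see rare sequences which exceed
the expectation by any given amount.

\section{Producing prime terms}\label{principle}

The later sections use only Lemma \ref{open} and Proposition \ref{transfer},
together with the definitions in the next two paragraphs.

\subsection{Controlling cancellation}\label{cancellation}
For an elliptic curve $E/\Q_p$, let $E_1(\Q_p)$ be the kernel of reduction on a
minimal equation. It is an open subgroup of finite index, and it is torsion-free
when $p$ is odd \cite[Chapter VII]{aec}. Call a point {\it $p$-integral} if it
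lies outside $E_1(\Q_p)$. Thus $p\nmid B_n$ exactly when $nP$ is $p$-integral.

A {\it family} is a Weierstrass equation $E$ with coefficients in $\Z[T]$ and
discriminant $\Delta\ne0$, together with a point $P$ of infinite order having
coordinates in $\Z[T]$. We require the equation to be minimal over $\Q[T]$: no
irreducible polynomial $g$ satisfies both $g^4\mid c_4$ and $g^{12}\mid\Delta$.
An irreducible factor of $\Delta$ is {\it additive} if it divides $c_4$. Write
$$
x(nP)=\frac{\alpha_n}{\beta_n^2}
$$
with $\alpha_n,\beta_n\in\Q[T]$ coprime. The $\beta_n$, and all irreducible factors
of polynomials in $T$, are scaled to be primitive in $\Z[T]$ with positive leading
coefficient. The specialization at $T=t$ is $(E_t,P_t)$. For $t\in\Q$, the terms
computed on a minimal equation for $E_t$ are denoted by $B_n(t)$.

\begin{lemma}\label{cancel}
Given a family and a finite set $L$ of indices, there is a finite set $S_0$ of
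primes with the following property. Suppose that $p\notin S_0$, that
$t\in\Q\cap\Z_p$ is not a root of $\Delta\prod_{n\in L}\beta_n$, and that
$\ord_p g(t)\le1$ for every additive $g$. Then the equation $E_t$ is minimal at $p$
and
$$
\ord_pB_n(t)=\ord_p\beta_n(t)\quad\mbox{for all }n\in L.
$$
\end{lemma}

\begin{proof}
Factor those of $\Delta$, $c_4$, $\alpha_n$, $\beta_n$ $(n\in L)$ which are
non-zero into rational constants and irreducible polynomials. Let $S_0$ contain
the primes at which one of the constants is not a unit, and those dividing the
resultant of two distinct irreducible factors. Then $p$ divides $g(t)$ for at most
one factor $g$.

If $p\nmid\Delta(t)$ then the equation is minimal at $p$. Otherwise $p\mid g(t)$
for a factor $g$ of $\Delta$. If $g$ is not additive then $p\nmid c_4(t)$. If $g$ is
additive then $\ord_pg(t)=1$, so $\ord_p\Delta(t)=\ord_g\Delta$ and
$\ord_pc_4(t)=\ord_gc_4$. In either case $\ord_pc_4(t)<4$ or
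$\ord_p\Delta(t)<12$, which gives minimality. Finally, $\alpha_n(t)$ and
$\beta_n(t)$ lie in $\Z_p$ and are not both divisible by $p$.
\end{proof}

At the remaining primes the equation may be far from minimal, and the
cancellation may be large. We will not need to compute it.

\begin{lemma}\label{open}
Suppose that $t_0\in\Q_p$, that $\Delta(t_0)\neq0$, and that $nP_{t_0}$ is
$p$-integral. Then the same holds for all $t\in\Q_p$ close enough to $t_0$.
\end{lemma}

\begin{proof}
Choose a change of variables over $\Q_p$ which makes $E_{t_0}$ minimal, and apply
it to the whole family. An integral equation fails to be minimal exactly when a
substitution
$$
x=p^2x'+r,\qquad y=p^3y'+p^2r'x'+r'',\qquad r,r',r''\in\Z_p,
$$
yields another integral equation \cite[Proposition VII.1.3]{aec}. This depends only
on the coefficients modulo $p^6$. Hence the new equation is integral and minimal
for all $t$ near $t_0$. The $x$-coordinate of $nP_t$ is continuous at $t_0$, where
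it lies in the open set $\Z_p$.
\end{proof}

The two lemmas lead to the principle on which the paper rests.

\vskip0.1in
\begin{center}
\begin{minipage}[c]{4.6in}
{\bf Under Hypothesis H, irreducible terms $\beta_\ell$ can be made prime all at
once, provided that for each prime $p$ a single $p$-adic member of the family has
all the points $\ell P_t$ $p$-integral.}
\end{minipage}
\end{center}
\vskip0.1in

\subsection{An admissible system}
Here is the precise statement, which is unconditional. For a finite set $S$ of
primes, $\Z_S$ denotes the ring of rational numbers whose denominators involve
only primes in $S$.

\begin{proposition}\label{transfer}
Let $(E,P)$ be a family and $L$ a finite non-empty set of primes with
$\beta_\ell$ irreducible for each $\ell\in L$. For every prime $p$, suppose given a
non-empty open set $\Omega_p\subset\Q_p$ on which $\Delta(t)\ne0$ and $\ell P_t$ is
$p$-integral for all $\ell\in L$. Let $\mathcal G$ be a finite set of irreducible
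polynomials containing these $\beta_\ell$ and the irreducible factors of $\Delta$.

Then, for every sufficiently large finite set $S$ of primes, there are
$a\in\Z_S$, a positive integer $M$, and units $c_g\in\Z_S^\times$ such that:
\begin{enumerate}
\item[(i)] for every $s\in\Z$, the number $t=a+Ms$ lies in $\Omega_p$ for all
$p\in S$;
\item[(ii)] the polynomials $f_g(s)=g(a+Ms)/c_g$, for $g\in\mathcal G$, form an
admissible system, and none of their values is divisible by a prime in $S$;
\item[(iii)] if $s$ is large, and $f_g(s)$ is square-free for every additive $g$,
then $P_t$ has infinite order and $B_\ell(t)=f_{\beta_\ell}(s)$ for all $\ell\in L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S$ contain $2$, the set $S_0$ of Lemma \ref{cancel}, the primes dividing the
leading coefficient of some $g\in\mathcal G$, and all primes up to
$\sum_{g\in\mathcal G}\deg g$. As $\Z_S$ is dense in $\prod_{p\in S}\Q_p$, there is
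an $a\in\Z_S$ which lies in $\Omega_p$ for all $p\in S$ and is not a root of any
$g\in\mathcal G$. Take $M$ to be such a high power of $\prod_{p\in S}p$ that
\begin{equation}\label{close}
a+M\Z_p\subset \Omega_p\quad\mbox{and}\quad g(a+Ms)\in g(a)\bigl(1+p\Z_p[s]\bigr)
\end{equation}
for all $p\in S$ and $g\in\mathcal G$. This gives (i).

Put $c_g=\prod_{p\in S}p^{\ord_pg(a)}$. The coefficients of $f_g$ lie in $\Z_S$, and
by \eqref{close} they lie in $\Z_p$ for $p\in S$, so $f_g\in\Z[s]$. The $f_g$ are
distinct and irreducible, with positive leading coefficients. For $p\in S$ each is
congruent to a non-zero constant modulo $p$, by \eqref{close} again. For $p\notin S$
their product has degree less than $p$ and leading coefficient prime to $p$, so it
cannot vanish on all of $\F_p$. This proves (ii).

Now take $s$ as in (iii). For $p\in S$, neither $B_\ell(t)$ nor $f_{\beta_\ell}(s)$
is divisible by $p$, by (i) and (ii). For $p\notin S$, the two have the same
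valuation by Lemma \ref{cancel}. Both are positive, so they are equal. As $s$ is
large, this odd number exceeds $1$. Hence $\ell P_t$ is a non-zero element of
$E_1(\Q_q)$ for some odd prime $q$, and so has infinite order.
\end{proof}

Under Hypothesis H there are infinitely many $s$ making every $f_g(s)$ prime. For
large $s$ these primes are distinct, and the condition in (iii) holds
automatically.

\section{Proof of Theorem \ref{main}}

We work in the space of all pointed equations
\begin{equation}\label{univ}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x,\qquad P=(0,0).
\end{equation}
Put $\mathbf a=(a_1,a_2,a_3,a_4)$. Let $\Delta\in\Z[\mathbf a]$ be the discriminant,
and let $\psi_n,\phi_n\in\Z[\mathbf a]$ be the usual division polynomials evaluated
at $P$, so that $x(nP)=\phi_n/\psi_n^2$. At a point where $\Delta\ne0$, in any
characteristic, $\psi_n$ vanishes exactly when $nP=O$, and then $\phi_n\ne0$
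\cite[Exercise 3.7]{aec}. The next lemma is a form of the classical irreducibility
of modular curves.

\begin{lemma}\label{irred}
There are irreducible polynomials $\Phi_n\in\Q[\mathbf a]$, for $n\ge2$, such that
$\psi_n$ is a non-zero constant multiple of $\prod_{d\mid n,\,d>1}\Phi_d$. The
polynomial $\Delta$ is also irreducible, and no two of $\Delta,\Phi_2,\Phi_3,\dots$
are proportional.
\end{lemma}

\begin{proof}
Completing the square and the cube takes \eqref{univ} to $y^2=x^3+Ax+B$ and $P$ to
$(X,Y)$, where
$$
X=\frac{a_1^2+4a_2}{12},\quad Y=\frac{a_3}2,\quad
A=a_4+\frac{a_1a_3}{2}-3X^2,\quad B=Y^2-X^3-AX.
$$
Therefore
$$
\Q[\mathbf a]=\Q[a_1,A,B,X,Y]/(Y^2-X^3-AX-B).
$$
Apart from the free variable $a_1$, this is the coordinate ring of the universal
affine cubic over the $(A,B)$-plane, and $\Delta=-16(4A^3+27B^2)$. The ring
$\Q[A,B]/(\Delta)$ is a domain, and a monic cubic over its field of fractions is
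not a square. So $\Q[\mathbf a]/(\Delta)$ is a domain and $\Delta$ is irreducible.

Let $Z_n$ be the locus in the universal cubic where $\Delta\ne0$ and $(X,Y)$ has
exact order $n$. It is finite and \'etale over the open set $\Delta\ne0$ of the
plane, hence smooth. Its complex points correspond to pairs consisting of a lattice
$\Lambda\subset\mathbb C$ and a point of order $n$ in $\mathbb C/\Lambda$. Each such
pair has the form $(\Z\omega_1+\Z\omega_2,\ \omega_1/n)$ for a positively oriented
basis $(\omega_1,\omega_2)$, and these bases form a connected space. Thus $Z_n$ is
irreducible. Let $\Phi_n$ define its closure.

On a smooth cubic, the zeros of the $n$th division polynomial are simple and are
the non-zero $n$-torsion points. So the stated factorization holds up to a power of
$\Delta$. That power is trivial, because $\psi_n=n$ at the point $A=B=0$, $X=Y=1$,
where $\Delta$ vanishes.
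\end{proof}

To meet the local conditions we want $P$ to have {\it composite} order modulo $p$,
for then no multiple of prime index reduces to $O$. At
$$
\mathbf c(b)=(1,-b,-b,0)
$$
one finds $\Delta=b^4(1+16b)$, $\psi_2=-b$ and $\psi_4=0$. So $P$ has order $4$
whenever this curve is smooth. The discriminant is $17$ for $b=1$ and $-15$ for
$b=-1$, and these two curves between them cover every prime.

\begin{proof}[Proof of Theorem \ref{main}]
We may enlarge $N$ and assume $N\ge4$.

\smallskip
{\bf The family.} Consider lines $\mathbf a=\mathbf c(1)+T\mathbf v$. Let $G$ be one
of
\begin{equation}\label{list}
\Delta,\qquad \Phi_n\quad(2\le n\le N,\ n\ne4).
\end{equation}
Then $G(\mathbf c(1))\ne0$. Since $\Q[\mathbf v,T,T^{-1}]=\Q[\mathbf a,T,T^{-1}]$, the
polynomial $G(\mathbf c(1)+T\mathbf v)$ is irreducible in that ring. It is not
divisible by $T$, so it is irreducible in $\Q[\mathbf v,T]$, and it has positive
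degree in $T$. The polynomials obtained from \eqref{list} are pairwise
non-proportional, so their resultants in $T$ are non-zero. Also
$\Phi_4(\mathbf c(1)+T\mathbf v)$ is non-zero and divisible by~$T$.

Substitute $\mathbf v=\mathbf c(-1)-\mathbf c(1)+17\mathbf w$. By Hilbert's
irreducibility theorem \cite[Chapter 9]{lang}, there is a $\mathbf w\in\Z^4$ for
which the polynomials \eqref{list} restrict to irreducible and pairwise coprime
elements of $\Q[T]$, while $\Phi_4$ does not restrict to zero. Fix it, and regard all
these polynomials as functions of $T$.

The equation is minimal over $\Q[T]$ because $\Delta$ is irreducible. The point $P$
has order $4$ at $T=0$ and order $3$ at a root of $\Phi_3$, and both fibres are
smooth. Torsion specializes injectively, so $P$ has infinite order and we have a
family. It has no additive factor, because a common factor of $\Delta$ and $c_4$
would divide $1728\Delta=c_4^3-c_6^2$ twice. For a prime $\ell\le N$, the polynomial
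$\psi_\ell$ is coprime to $\Delta$, hence to $\phi_\ell$. So $\beta_\ell$ is
proportional to $\Phi_\ell$ and is irreducible.

\smallskip
{\bf The local conditions.} Let $2\le n\le N$ with $n\notin L$. Then $\psi_n$ has an
irreducible factor coprime to $\Delta\prod_{\ell\in L}\psi_\ell$, namely $\Phi_n$ if
$n\ne4$ and $T$ if $n=4$. A non-constant polynomial has a root modulo infinitely many
primes. So there are infinitely many primes $p$ admitting an integer $\tau_p$ with
$$
p\mid\psi_n(\tau_p),\qquad p\nmid\Delta(\tau_p)\prod_{\ell\in L}\psi_\ell(\tau_p).
$$
Assign two such primes $p>17$ to each $n$, using no prime twice, and put
$\Omega_p=\tau_p+p\Z_p$ for them. Put $\Omega_{17}=1+17\Z_{17}$, and
$\Omega_p=p\Z_p$ for every other prime.

For $t\in\Omega_{17}$ we have $\mathbf a\equiv\mathbf c(-1)$ modulo $17$. For the
other unassigned primes, $t\in\Omega_p$ gives $\mathbf a\equiv\mathbf c(1)$ modulo
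$p$. In these cases the reduced curve is smooth and $P_t$ reduces to a point of
order $4$. So for every prime $p$, assigned or not, and every $t\in\Omega_p$, the
discriminant $\Delta(t)$ is a $p$-adic unit and $\ell P_t$ is $p$-integral for all
$\ell\in L$.

\smallskip
{\bf Conclusion.} Apply Proposition \ref{transfer}, with $S$ containing the assigned
primes, and then Hypothesis H. We obtain infinitely many $t$ for which $P_t$ has
infinite order and $B_\ell(t)$ is prime for all $\ell\in L$. Each $t$ is an integer,
since $\Omega_p\subset\Z_p$ for all $p$. The integer $\Delta(t)$ is a prime times a
unit of $\Z_S$ and has no factor in $S$, so $|\Delta(t)|$ is prime. Hence the equation
is minimal, $B_1(t)=1$, and the conductor is the prime $|\Delta(t)|$, which tends to
infinity. If $2\le n\le N$ and $n\notin L$, then both primes assigned to $n$ divide
$B_n(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uncond}]
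Use the same construction, with $L$ the set of all primes up to $N$, and let $S$
contain the primes dividing the resultant of $\Delta$ and $c_4$. Then $\Delta(t)$ and
$c_4(t)$ are coprime for all $t=a+Ms$, so $E_t$ is minimal and semistable. There are
no additive factors, so Proposition \ref{transfer}(iii) applies to every large $s$.
This is the first assertion. By Brun's sieve \cite[Chapter 2]{hr}, for any admissible
system there are $\eta>0$ and infinitely many $s>0$ at which the product of its
members has no prime factor below $s^\eta$. The second assertion follows, since
$\Delta(a+Ms)$ is a non-constant polynomial in $s$.
\end{proof}

\section{Proof of Theorem \ref{twists}}

Write $E_0$ as $y^2=f(x)=x^3+Ax+B$, with $A,B\in\Z$ and discriminant $\Delta_0$. We
use the generic twist, familiar from the work of Manin and Denef \cite{denef}. Put
$$
h=1+AT^2+BT^3,\qquad d=Th=T^4f(1/T),
$$
and take
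\begin{equation}\label{tw}
E: y^2=x^3+Ad^2x+Bd^3,\qquad P=(h,h^2).
\end{equation}
This is the image of the curve $dy^2=f(x)$, with its point $(1/T,1/T^2)$, under
$(x,y)\mapsto(dx,d^2y)$. The polynomial $d$ is square-free and $\Delta=\Delta_0d^6$,
so the equation is minimal over $\Q[T]$. Over $\Q(T,\sqrt d)$ the point $P$ becomes a
non-constant point of $E_0$, so it has infinite order.

The feature of \eqref{tw} that we need is that it contains almost every pointed
twist. If $(x_0,y_0)$ is a $\Q_p$-point of a twist $d_0y^2=f(x)$, with $x_0y_0\ne0$,
then $t=1/x_0$ gives $d(t)=d_0(t^2y_0)^2$. Hence $(E_t,P_t)$ is isomorphic over $\Q_p$
to that twist with that point.

\begin{proof}[Proof of Theorem \ref{twists}]
If $E_0$ does not have complex multiplication, let $\mathcal L$ consist of the
sufficiently large primes $\ell$ for which $f$ has a root modulo $\ell$. If it does,
let $\mathcal L$ consist of the sufficiently large primes which are inert in the field
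of multiplication. These sets have positive density by Chebotarev's theorem. In both
cases $\#E_0(\F_\ell)$ is even for $\ell\in\mathcal L$; in the second case it equals
$\ell+1$.

For large $\ell$, the image of Galois in $\operatorname{Aut}E_0[\ell]$ is
$\operatorname{GL}_2(\F_\ell)$ in the first case. In the second it contains
$(\mathcal O/\ell\mathcal O)^\times$, where $\mathcal O$ is the endomorphism ring, and
$\mathcal O/\ell\mathcal O$ is a field with $\ell^2$ elements when
$\ell\in\mathcal L$. For both facts see \cite[Section 4]{serre}. So Galois is
transitive on the points of order $\ell$, and the division polynomial $\psi_\ell(x)$
of $E_0$ is irreducible for $\ell\in\mathcal L$. Now
$$
x(\ell P)=d\,\frac{\phi_\ell(1/T)}{\psi_\ell(1/T)^2}
=\frac{h\cdot T^{\ell^2}\phi_\ell(1/T)}
{\bigl(T^{(\ell^2-1)/2}\psi_\ell(1/T)\bigr)^2}.
$$
The denominator does not vanish at $0$, and $\psi_\ell$ is coprime to both $f$ and
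$\phi_\ell$, so the last fraction is in lowest terms. Hence $\beta_\ell$ is
irreducible.

By Lemma \ref{open}, it remains to find, for each prime $p$, one $t\in\Q_p$ with
$\Delta(t)\ne0$ and $\ell P_t$ $p$-integral for all $\ell\in L$. There are three
cases.

\smallskip
{\bf Case (a): $p\mid6\Delta_0$.} At least one of $E_0$ and its unramified quadratic
twist over $\Q_p$ has more than one non-singular point on the reduction of a minimal
equation. Indeed, the two numbers of points add up to $2p+2$ for good reduction and
to $2p$ for bad reduction. By Hensel's lemma, that curve has a non-empty open set of
$p$-integral points. Choose one with $x_0y_0\ne0$ and put $t=1/x_0$. Then
$\ell P_t$ is $p$-integral for every prime $\ell$ exceeding the index of $E_1(\Q_p)$
in $E_t(\Q_p)$. These finitely many choices depend only on $E_0$, so we may assume
that all members of $\mathcal L$ are this large, and prime to $6\Delta_0$.

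\smallskip
{\bf Case (b): $p\in L$.} Lift a point of order $2$ in $E_0(\F_p)$ to a point of
$E_0(\Q_p)$ with $x_0y_0\ne0$, and put $t=1/x_0$. Every odd multiple of $P_t$ is
$p$-integral.

\smallskip
{\bf Case (c): all other $p$.} Take $t=p$. Then $\ord_p\Delta(t)=6$, so the equation
is minimal at $p$. It reduces to $y^2=x^3$, and $P_t$ reduces to the non-singular
point $(1,1)$, which has order $p$. As $p\notin L$, each $\ell P_t$ is $p$-integral.

\smallskip
Proposition \ref{transfer} and Hypothesis H now give infinitely many $t$ for which
all the $B_\ell(t)$ are prime. The prime attached to the factor $T$ of $\Delta$
divides $d(t)$ exactly once and tends to infinity, so infinitely many different twists
occur.
\end{proof}

\section{Proof of Theorem \ref{fermat}}

Take $m=1+T^3$ and $R=(1,T)\in C_m(\Q(T))$. The usual transformation
$$
X=\frac{12m}{U+V},\qquad Y=\frac{36m(U-V)}{U+V}
$$
carries these to
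\begin{equation}\label{mordell}
E:Y^2=X^3-432m^2,\qquad P=\bigl(12(1-T+T^2),\ 36(1-T)(1-T+T^2)\bigr).
\end{equation}
Here $\Delta=-2^{12}3^9m^4$, so the equation is minimal over $\Q[T]$. The
factorization in the next lemma was computed for $\ell=5$ in
\cite[Section 5]{eps}.

\begin{lemma}\label{two}
The point $R$ has infinite order. For each prime $\ell\equiv2\pmod3$ there are
irreducible polynomials $F_\ell,G_\ell\in\Q[T]$, of degrees $(\ell^2-1)/3$ and
$2(\ell^2-1)/3$, such that $\beta_\ell=F_\ell$ and the denominator of $U(\ell R)$ is
$F_\ell G_\ell$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the cubic $u^3+v^3=w^3$, with origin $O=(1:-1:0)$, and let
$\omega$ be a primitive cube root of unity. The automorphism $w\mapsto\omega w$ gives
$\mathcal F$ complex multiplication by $\Z[\omega]$. Its fixed points form the subgroup
$K=\{w=0\}$, of order $3$. The nine points with $uvw=0$ form $\mathcal F[3]$. The
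function $T=v/u$ is the quotient map by this automorphism, and it is unramified
outside $K$.

Put $\mu=w/u$, so that $\mu^3=m$. The isomorphism $C_m\to\mathcal F$ given by
$(U,V)\mapsto(U:V:\mu)$ takes $R$ to the generic point of $\mathcal F$. So $R$ has
infinite order and, as functions on $\mathcal F$,
$$
U(\ell R)=\mu\cdot\Bigl(\frac uw\circ[\ell]\Bigr),\qquad
X(\ell P)=12\mu^2\cdot\Bigl(\frac w{u+v}\circ[\ell]\Bigr).
$$
The function $\mu$ has simple zeros on $K$ and has poles only above $T=\infty$. The
poles of $u/w$ are simple and form $K$, while the only pole of $w/(u+v)$ is a double
pole at $O$. The map $[\ell]$ is unramified, and
$$
[\ell]^{-1}K\setminus K=\Sigma_1\cup\Sigma_2,\quad\mbox{where }
\Sigma_1=\mathcal F[\ell]\setminus\{O\},\quad
\Sigma_2=\Sigma_1+(K\setminus\{O\}).
$$
The sets $\Sigma_1$ and $\Sigma_2$ are disjoint, are stable under the automorphism, and
avoid $\mathcal F[3]$. It follows that the finite poles of $U(\ell R)$, as a function
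of $T$, are simple and form $T(\Sigma_1)\cup T(\Sigma_2)$. Likewise those of
$X(\ell P)$ are double and form $T(\Sigma_1)$. Let $F_\ell$ and $G_\ell$ be the
square-free polynomials with root sets $T(\Sigma_1)$ and $T(\Sigma_2)$. They have the
stated degrees, and it remains to show that Galois is transitive on each $\Sigma_i$.

By the theory of complex multiplication \cite[Chapter II]{ataec}, the Frobenius at a
prime $\mathfrak p\nmid3\ell$ of $\Q(\omega)$ acts on $\mathcal F[3\ell]$ as
multiplication by a generator $\pi$ of $\mathfrak p$. All of $\mathcal F[3]$ is defined
over $\Q(\omega)$, so $\pi\equiv1\pmod 3$. This determines $\pi$, since the six units
are distinct modulo $3$. By Dirichlet's theorem for $\Z[\omega]$, with modulus $3\ell$,
every class in $(\Z[\omega]/\ell)^\times$ contains such a $\pi$. As $\ell$ is inert,
$\Z[\omega]/\ell$ is a field. Hence the Galois group over $\Q(\omega)$ is transitive on
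$\Sigma_1+k$ for each $k\in K$. Finally, complex conjugation interchanges the two
points $(1:-\omega:0)$ and $(1:-\omega^2:0)$ of $K\setminus\{O\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fermat}]
A single fibre supplies all the local conditions. At $t=0$ the point $R_0=(1,0)$ of
$C_1$ has order $3$, so $\ell R_0=-R_0=(0,1)$ for $\ell\in L$. On the minimal equation
$y^2+y=x^3-7$ for this fibre, $P_0=(3,4)$ and $\ell P_0=(3,-5)$. By Lemma \ref{open}
and continuity, for each prime $p$ there is an open neighbourhood
$\Omega_p\subset p\Z_p$ of $0$ on which $\ell P_t$ is $p$-integral and
$U(\ell R_t)\in\Z_p$, for all $\ell\in L$.

Apply Proposition \ref{transfer} to \eqref{mordell} with
$$
\mathcal G=\{1+T,\ 1-T+T^2\}\cup\{F_\ell,\ G_\ell:\ell\in L\}.
$$
Take $S$ so large that the numerator and denominator of each $U(\ell R)$ lie in
$\Z_S[T]$ and generate the unit ideal there. Hypothesis H gives infinitely many
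positive integers $t$ for which the values $g(t)$, $g\in\mathcal G$, are distinct primes
outside $S$ multiplied by units of $\Z_S$, and for which each $B_\ell(t)$ is prime.

The integer $m=1+t^3$ is congruent to $1$ modulo each $p\in S$, so it is a product of
two distinct primes. The term $W_\ell$ is the denominator of $U(\ell R_t)$, because two
rational numbers whose cubes add up to an integer have the same denominator. It has no
prime factor in $S$, by the choice of $\Omega_p$. For $p\notin S$ we have
$$
\ord_pW_\ell=\ord_pF_\ell(t)+\ord_pG_\ell(t).
$$
Hence $W_\ell$ is the product of two distinct primes.
\end{proof}

For example, $F_2=T-1$ and $G_2=T^2+T+1$. The value $t=6$ gives $m=7\cdot31$ and
$W_2=5\cdot43$.

\section{Appendix}

Here we prove Theorem \ref{general}. There may be no rational fibre on which $P$ is a
torsion point, so the local conditions are met by another route.

Since $j$ is not constant, the group $E(\overline\Q(T))$ is finitely generated
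\cite[Chapter III]{ataec} and the monodromy of $E$ has finite index in
$\operatorname{SL}_2(\Z)$. Fix an odd prime $r$ so large that
$P\notin rE(\overline\Q(T))$ and the Galois group of $E[r]$ over $\overline\Q(T)$ is
$\operatorname{SL}_2(\F_r)$.

Galois acts on the $r^2$ solutions of $rQ=P$ by affine transformations of $\F_r^2$.
Over $\overline\Q(T)$, the translations which occur form an
$\operatorname{SL}_2(\F_r)$-submodule of $E[r]$, which is therefore $0$ or $E[r]$. If
it were $0$, the Kummer class of $P$ would come from
$H^1(\operatorname{SL}_2(\F_r),E[r])$. This group vanishes because the central element
$-1$ acts as $-1$, and that contradicts the choice of $r$. So the Galois group over
$\overline\Q(T)$ is $\F_r^2\rtimes\operatorname{SL}_2(\F_r)$. By the Weil pairing, the
group over $\Q(T)$ is $\F_r^2\rtimes\operatorname{GL}_2(\F_r)$, and its determinant is
the cyclotomic character.

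We use the geometric form of Chebotarev's theorem, a consequence of the Weil bounds
(see \cite{ekedahl}). For this cover it says that there is a $p_0\ge r$ such that, for
every prime $p>p_0$, each element of the group with determinant $p$ modulo $r$ is a
Frobenius element at some $t\in\F_p$ with $\Delta(t)\ne0$. Apply this to
$$
(z_1,z_2)\longmapsto(z_1+1,\ pz_2),
$$
which has no fixed point. For the resulting $t$ we have $P_t\notin rE_t(\F_p)$, so the
order of $P_t$ is divisible by $r$. At any lift of $t$ to $\Z_p$, the point $\ell P_t$ is
then $p$-integral for every prime $\ell\ne r$.

For $p\le p_0$ use $t_0$. The point $P_{t_0}$ is $p$-integral, and so is
$\ell P_{t_0}$ for every prime $\ell$ exceeding the index of $E_1(\Q_p)$ in
$E_{t_0}(\Q_p)$. Let $\ell_0$ be the largest of $r$ and these finitely many indices.
Lemma \ref{open} now provides the sets $\Omega_p$, and the theorem follows from
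Proposition \ref{transfer} and Hypothesis H. \qed

\end{document}
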